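# Fields interpretable in finitely generated linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equip a finitely generated linear group with the relations cut out on it by algebraic varieties. Suppose that the characteristic is positive, or that all traces are algebraic numbers. We prove that the resulting structure is stable and interprets no infinite field if the group is virtually diagonalizable, and that it interprets arithmetic otherwise.

## 1. Introduction

Nonabelian free groups are stable, by a theorem of Sela [Se], and Sklinos [Sk] proved Pillay's conjecture that they interpret no infinite field. They are also groups of matrices. It is natural to ask whether these two theorems survive when the algebraic geometry of a linear representation is added to the language. The same question can be asked of any finitely generated linear group. We answer it for all such groups in positive characteristic and over $\overline{\mathbb Q}$.

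Throughout, $K$ is an algebraically closed field, and definability allows parameters. For $\Gamma\le \mathrm{GL}_n(K)$, let $\Gamma_{\rm Zar}$ be the structure with universe $\Gamma$ and a relation $V\cap\Gamma^m$ for every Zariski closed $V\subseteq \mathrm{GL}_n(K)^m$. It expands the pure group.

**Theorem 1.** *Let $\Gamma\le\mathrm{GL}_n(K)$ be finitely generated. Suppose that $K$ has positive characteristic, or that all elements of $\Gamma$ have trace in $\overline{\mathbb Q}$. The following are equivalent.*

1. *No infinite field is interpretable in $\Gamma_{\rm Zar}$.*
2. *$\Gamma_{\rm Zar}$ is stable.*
3. *The ring $\mathbb Z$ is not interpretable in $\Gamma_{\rm Zar}$.*
4. *$\Gamma$ is virtually diagonalizable.*

In positive characteristic, (4) just says that $\Gamma$ is virtually abelian, and there is no restriction on the transcendence degree. The theorem thus applies to the free group generated by two generic matrices, which has no nontrivial unipotent elements and only cyclic centralizers.

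**Corollary 2.** *For every faithful representation of a finitely generated nonabelian free group, in positive characteristic or over $\overline{\mathbb Q}$, the induced structure interprets the field $\mathbb Q$. A finitely generated matrix group definable in a stable, simple or NIP expansion of a field of positive characteristic is virtually abelian.*

For transcendental traces in characteristic zero we prove less.

**Theorem 3.** *Let $K$ have characteristic zero and let $\Gamma\le\mathrm{GL}_n(K)$ be finitely generated.*

1. *If some element of $\Gamma$ is not semisimple, then $\Gamma_{\rm Zar}$ interprets $\mathbb Z$.*
2. *If the identity component of the Zariski closure of $\Gamma$ maps onto $\mathrm{PGL}_2$, then $\Gamma_{\rm Zar}$ is unstable.*

In particular, for $n=2$, conditions (2) and (4) of Theorem 1 are equivalent over every field. We do not settle the remaining case. For example, we do not know whether $\Gamma_{\rm Zar}$ is stable when $\Gamma$ is generated by two generic elements of $\mathrm{SL}_3(\mathbb C)$.

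Theorem 1 is a converse to the Mordell–Lang theorem for tori. The tame half comes from work of Laurent [La], Moosa–Scanlon [MS] and Adamczewski–Bell [AB]. Pillay [Pi] explains the connection with stability.

The closest earlier result to the other half is due to Hieronymi, Walsberg and Xu [HWX]. They show that the ordered real field, expanded by a discrete matrix group that is not virtually abelian, defines $\mathbb Z$. Here neither an order nor a valuation is available. Noskov [No] proved undecidability for finitely generated solvable groups that are not virtually abelian, already in the pure group language. Poizat [Poi] proved that simple linear groups definable over a field of finite Morley rank and positive characteristic are algebraic.

## 2. Overview

Over a number field, an infinite field appears because a set of exponential growth has too little room. The following argument is in the spirit of Edgar and Miller's proof that a Borel subring of $\mathbb R$ of positive dimension is $\mathbb R$ [EM].

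**Proposition 2.1** (The counting argument). *Let $L$ be a number field and $X\subseteq L$. Suppose there are $c,C>1$ and an integer $D\geq1$ with the following property. For all large $t$, there are at least $c^t$ elements $x\in X$ such that $D^tx$ is an algebraic integer whose conjugates have absolute value at most $C^t$. Then $L$ is the union of the images of powers of $X$ under finitely many rational functions over $L$.*

*Proof.* Choose $m$ with $c^m>C^{[L:\mathbb Q]}$, and let $a_1,\dots,a_m$ be algebraic integers of $L$. As $(x_1,\dots,x_m)$ runs through the at least $c^{mt}$ tuples provided by the hypothesis, $D^t\sum a_ix_i$ takes $O(C^{t[L:\mathbb Q]})$ values. For large $t$, two tuples give the same value. Hence any $m$ elements of $L$ satisfy a nontrivial linear relation with coefficients in $X-X$.

This remains true in an $\omega$-saturated elementary extension $(L^*,X^*)$. So $L^*$ is spanned, over the subfield generated by $X^*$, by some $e_1,\dots,e_m$. Every element of $L^*$ has the form $\sum e_if_i(\bar x)$, with $\bar x$ in $X^*$ and the $f_i$ rational functions over $\mathbb Q$. By saturation, finitely many tuples $(f_i)$ suffice. The existence of such $e_i$ is now first-order, and it transfers to $(L,X)$. ∎

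This count fails in higher transcendence degree. In characteristic $p$ we use the Frobenius map instead, a source of undecidability that goes back to Denef [De] and Pheidas [Ph].

**Strategy.** Let $q$ be a power of $p$. Raising the entries of $g\in\Gamma$ to the $q$-th power gives a matrix $g^{(q)}$, usually outside $\Gamma$. The map $g\mapsto g^{(q)}$ is a homomorphism, and $g^{(q)}$ has the same characteristic polynomial as an element of $\Gamma$ commuting with $g$, namely $g^q$.

We write a formula expressing a finite part of these two properties, and show that it has essentially no other solutions. A rank argument shows that any solution respects reduction at almost all points of a curve. The Borel–Tits theorem then makes it locally a field embedding, and a count of shared values makes it globally a power of Frobenius. This gives addition and divisibility on the exponents $\log_p q$.

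**Paper structure.** Section 3 collects the model theory we need. Section 4 constructs the curve. Section 5 introduces the formulas and analyses them at one point, and Section 6 passes from points to the curve. Section 7 proves the theorems.

## 3. Some model theory

By quantifier elimination in $K$, every relation definable in the field $K$ restricts to a definable relation of $\Gamma_{\rm Zar}$. Hence $\Gamma_{\rm Zar}$ interprets $\Gamma'_{\rm Zar}$ whenever $\Gamma'$ is the intersection of $\Gamma$ with an algebraic subgroup, or its image under a homomorphism of algebraic groups. Conversely, if $\Gamma'\le\Gamma$ has finite index, then a choice of coset representatives interprets $\Gamma_{\rm Zar}$ in $\Gamma'_{\rm Zar}$, provided $\Gamma$ is infinite.

Suppose $\Gamma$ is infinite. Call $Y\subseteq K$ *parametrized* if it is the image of a definable set of $\Gamma_{\rm Zar}$ under a map definable in the field $K$. Finite unions of parametrized sets are parametrized. So are images of their powers under rational functions, and their subsets defined by polynomial conditions with quantifiers over parametrized sets. A parametrized subfield is interpretable in $\Gamma_{\rm Zar}$.

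**Fact 3.1.**

1. *Multiplication is definable in $(\mathbb N,+,\mid)$* [Ro].
2. *Every infinite finitely generated field interprets $\mathbb Z$.* Indeed, it defines a global subfield [Poo, Theorem 1.4], and global fields interpret $\mathbb Z$ [Ru].

**Fact 3.2.** *Let $\Gamma\cong\mathbb Z^r$ be a group of diagonal matrices over $K$.*

1. *In characteristic zero, each $V\cap\Gamma^m$ is a finite union of cosets of subgroups* [La].
2. *In characteristic $p$, the structure $\Gamma_{\rm Zar}$ is stable* [MS, Theorems A and B], *and each $V\cap\Gamma^m$ is $p$-automatic* [AB, Theorem 4.1].

**Fact 3.3** [KNRS]. *A structure interpretable in an automatic structure has an automatic presentation. No infinite field has one.*

## 4. Specializations

In Sections 4–6, $K$ has characteristic $p>0$. We fix:

- a split simple adjoint group $\mathbf G$ over $\mathbb F_p$, with a closed embedding in $\mathrm{SL}_n$ over $\mathbb F_p$;
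- a pinning of $\mathbf G$, with torus $\mathbf T$ and Weyl group $\mathcal W$;
- a finitely generated Zariski dense subgroup $\Gamma\le\mathbf G(K)$ such that $\Gamma\cap\mathbf T(K)$ is infinite;
- a finitely generated ring $R\subseteq K$ with $\Gamma\le\mathbf G(R)$.

### 4.1 Algebraic groups

Write $\mathrm{Fr}$ for the $p$-power Frobenius. In types $B_2,F_4$ with $p=2$, and $G_2$ with $p=3$, let $s$ be the special isogeny with $s^2=\mathrm{Fr}$, and put $\Delta=\{1,s\}$. Otherwise let $\Delta$ be the group of pinned automorphisms. Over an algebraically closed field, every isogeny $\mathbf G\to\mathbf G$ has the form $\mathrm{Int}(g)\circ\delta\circ\mathrm{Fr}^e$ with $\delta\in\Delta$ [St2].

Let $\Sigma$ be the finite set of endomorphisms $w\delta$ of $\mathbf T$, with $w\in\mathcal W$ and $\delta\in\Delta$. It represents a finite subgroup of $(\mathrm{End}(\mathbf T)\otimes\mathbb Q)^\times/p^{\mathbb Z}$. We let it act diagonally on $\mathbf T^2$.

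**Fact 4.1** (Larsen–Pink). *Let $\mathbf H$ be a split simple adjoint group and $R'$ a finitely generated domain of any characteristic. Let $\Gamma'\le\mathbf H(R')$ be finitely generated and Zariski dense. There is $0\ne r\in R'$ with the following property. For every prime $\ell$ and every homomorphism $\pi:R'\to\overline{\mathbb F}_\ell$ with $\pi(r)\neq0$, some Steinberg endomorphism $F$ satisfies*
$$[\mathbf H^F,\mathbf H^F]\le\pi(\Gamma')\le\mathbf H^F.$$

This follows from [LP, Theorem 0.5]. Its hypothesis, that the subgroup be sufficiently general, is a constructible condition on generators, and it holds at the generic point of $\operatorname{Spec}R'$.

For an isotropic group $\mathbf H$ over a field $E$, the group $\mathbf H(E)^+$ is generated by the $E$-points of the unipotent radicals of the parabolic $E$-subgroups.

**Fact 4.2** (Tits [Ti1]; Borel–Tits [BT, Theorem A]). *Let $\mathbf H$ be absolutely simple, adjoint and isotropic over an infinite field $E$. Then $\mathbf H(E)^+$ is simple. If $\mathbf H'$ is simple adjoint over an algebraically closed field $\Omega$, then every homomorphism $\mathbf H(E)^+\to\mathbf H'(\Omega)$ with Zariski dense image has the form $\beta\circ\tau$, for a field embedding $\tau:E\to\Omega$ and an isogeny $\beta:{}^\tau\mathbf H\to\mathbf H'$.*

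Put $c_e(g)=\operatorname{tr}\Lambda^e g$ for $1\le e\le n$. Up to sign, these are the coefficients of the characteristic polynomial. Words are elements of the free group on $x_1,x_2,\dots$.

**Fact 4.3.**

1. *For each $k$ there is a finite set $W_k$ of words in $x_1,\dots,x_k$ such that the ring $\mathbb F_p[\mathbf G^k]^{\mathbf G}$ of conjugation invariants is integral over the subring generated by the functions $c_e\circ w$, $w\in W_k$* (Martin [Ma] and Donkin [Do]).
2. *Two points of $\mathbf T^2$ with the same image in $\mathbf G^2/\!/\mathbf G$ are conjugate under $\mathcal W$.*

In (2), both orbits are closed [Ri], so the points are $\mathbf G$-conjugate. Conjugacy of maximal tori in their centralizer then gives an element of $\mathcal W$. We choose the sets $W_k$ increasing, with every word in their union.

### 4.2 A curve

The group $R^\times$ is finitely generated. Hence so are $\Gamma\cap\mathbf T(K)$ and the group $\Lambda\le R^\times$ generated by the values of characters of $\mathbf T$ on it. Let $r\in R$ be given by Fact 4.1.

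**Lemma 4.4.** *There are a smooth projective curve $\mathcal C$ over $\overline{\mathbb F}_p$ and a homomorphism $R\to\overline{\mathbb F}_p(\mathcal C)$ that does not kill $r$ and sends every nontorsion element of $\Lambda$ to a nonconstant function.*

*Proof.* Let $\mathcal X$ be a normal projective model over $\overline{\mathbb F}_p$ of the field generated by $\overline{\mathbb F}_p$ and $R$. Let $D_1,\dots,D_t$ be the prime divisors occurring in divisors of elements of $\Lambda$. Choose $z_i\in D_i$ lying on no other $D_j$. Choose also a point $z_0$ where all elements of $R$ are regular and $r$ does not vanish.

Some irreducible curve passes through $z_0,\dots,z_t$ (see [CP, Corollary 1.9]). Let $\mathcal C$ be its normalization. A nontorsion $\lambda\in\Lambda$ is nonconstant on $\mathcal X$, so it vanishes along some $D_i$. By normality it is regular and zero at $z_i$. Since $\lambda(z_0)\ne0$, it is nonconstant on $\mathcal C$. ∎

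A *place* is a point $P\in\mathcal C(\overline{\mathbb F}_p)$ where the image of $R$ is regular and $r$ does not vanish. It gives a homomorphism $\pi_P:R\to\overline{\mathbb F}_p$ and, by Fact 4.1, a Steinberg endomorphism $F_P$. By the Lang–Steinberg theorem, $F_P$ is conjugate to $\delta_P\mathrm{Fr}^{e_P}$ for some $\delta_P\in\Delta$. Put $q_P=p^{e_P}$ and
$$S_P=[\mathbf G^{F_P},\mathbf G^{F_P}]\le\pi_P(\Gamma).$$

**Lemma 4.5.** *Only finitely many places have $q_P$ below a given bound, and only finitely many have $\delta_P=s$.*

*Proof.* Take $\gamma_0\in\Gamma\cap\mathbf T(K)$ of infinite order. The map $P\mapsto t_P=\pi_P(\gamma_0)$ is nonconstant, hence finite-to-one. So the order of $t_P$ tends to infinity, and so does $q_P$.

Let $C\subseteq\mathbf T$ be the closure over $\mathbb F_p$ of the points $t_P$. It is an irreducible curve over $\mathbb F_p$. If $\delta_P=s$, then $t_P=\mathrm{Fr}^{e_P}(\sigma t_P)$ for some $\sigma=ws$ with $w\in\mathcal W$, and therefore $\sigma t_P\in C$. If this happens infinitely often, then one such $\sigma$ maps $C$ onto itself. But $\sigma^{2m}=\mathrm{Fr}^m$ for some $m\geq1$. Taking degrees on $C$ gives $\deg(\sigma|_C)^2=p$, which is impossible. ∎

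Put $M=4^n+2$. Call $P$ *good* if $\delta_P\neq s$ and $q_P\ge M$. For good $P$, the group $S_P$ is generated by the unipotent elements of $\mathbf G^{F_P}$, and its index is at most $\dim\mathbf T+1$.

Choose a positive integer $c$ divisible by $(\dim\mathbf T+1)!$ and by the order of the torsion subgroup of $\Gamma\cap\mathbf T(K)$. Set
$$A=\{t^c: t\in\Gamma\cap\mathbf T(K)\}.$$
This is a definable, nontrivial, free abelian group of finite rank, and $\pi_P(A)\le S_P$ at every good place.

## 5. Formulas satisfied by Frobenius

### 5.1 The rank argument

For $g,v\in\Gamma$, let $\Phi(g,v)$ be the following formula of $\Gamma_{\rm Zar}$.

> For all $s_1,\dots,s_M\in\Gamma$ there are $v_{ij}\in\Gamma$, for $i\ne j$, such that $v_{ij}$ commutes with $s_igs_j^{-1}$ and the following holds. For each $e$, the $M\times M$ matrix with diagonal entries $c_e(v)$ and off-diagonal entries $c_e(v_{ij})$ has rank at most $4^n$.

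**Lemma 5.1.**

1. *$\Phi(g,g^q)$ holds for every $g\in\Gamma$ and every power $q$ of $p$.*
2. *If $\Phi(g,v)$ holds, $P$ is good and $\pi_P(g)=1$, then $\pi_P(v)$ is unipotent.*

*Proof.* (1) The matrix with entries
$$c_e(s_igs_j^{-1})=\operatorname{tr}\bigl(\Lambda^e(s_ig)\,\Lambda^e(s_j^{-1})\bigr)$$
has rank at most $\binom ne^2\le4^n$, and its diagonal entries are $c_e(g)$. Raising all entries to the $q$-th power preserves rank, and $c_e(h)^q=c_e(h^q)$. So we may take $v_{ij}=(s_igs_j^{-1})^q$.

(2) After conjugation, $F_P=\delta_P\mathrm{Fr}^{e_P}$. Let $\mathbf U$ be the unipotent radical of the pinned Borel subgroup. The simple root coordinates give a surjection $\mathbf U\to\mathbf G_a^{\dim\mathbf T}$ with connected kernel. By Lang's theorem, $(t,\dots,t)$ lifts to $\mathbf U^{F_P}\le S_P$ for each $t\in\mathbb F_{q_P}$.

Choose $s_1,\dots,s_M\in\Gamma$ reducing to such lifts for distinct values of $t$. For $i\ne j$, all simple root coordinates of $\pi_P(s_igs_j^{-1})=\pi_P(s_is_j^{-1})$ are nonzero. This element is therefore regular unipotent. As $\mathbf G$ is adjoint, its centralizer consists of unipotent elements [St1]. Thus $\pi_P(c_e(v_{ij}))=\binom ne$.

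The matrix in $\Phi$ now reduces to
$$\tbinom ne J+\bigl(\pi_P(c_e(v))-\tbinom ne\bigr)I,$$
where $J$ is the all-ones matrix. Its rank is at most $4^n<M-1$, so the coefficient of $I$ is zero. This holds for every $e$, so $\pi_P(v)$ is unipotent. ∎

### 5.2 Local rigidity

For $u,d\in A^2$ and $k\geq 2$, let $\Psi_k(u,d)$ be the following formula.

> For all $x=(x_3,\dots,x_k)$ in $\Gamma$ there are $v_w\in\Gamma$, for $w\in W_k$, such that:
>
> - $\Phi(w(u,x),v_w)$ holds for all $w\in W_k$;
> - there is $y\in\mathbf G(K)^{k-2}$ such that $w(d,y)$ and $v_w$ have the same characteristic polynomial for all $w\in W_k$.

The last condition is constructible, so $\Psi_k$ is a formula of $\Gamma_{\rm Zar}$. Clearly $\Psi_{k+1}$ implies $\Psi_k$.

**Lemma 5.2.**

1. *$\Psi_k(u,u^q)$ holds for every $u\in A^2$ and every power $q$ of $p$.*
2. *Suppose $\Psi_k(u,d)$ holds, $P$ is good and $x\in\Gamma^{k-2}$. Then there is $z\in\mathbf G(\overline{\mathbb F}_p)^k$ such that:*
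   - *(a) $w(z)$ is unipotent for every $w\in W_k$ with $\pi_P(w(u,x))=1$;*
   - *(b) $(z_1,z_2)$ and $\pi_P(d)$ have the same image in $\mathbf G^2/\!/\mathbf G$.*

*Proof.* (1) Since $\mathbf T$ is split, $u^{(q)}=u^q$. Take $y=x^{(q)}$ and $v_w=w(u,x)^q$.

(2) Choose $v_w$ and $y$ as in the formula. Each $c_e(w(d,y))=c_e(v_w)$ lies in $R$. By Fact 4.3(1), every invariant takes at $(d,y)$ a value integral over $R$. Extend $\pi_P$ to the integral closure of $R$ in $K$. Evaluation at $(d,y)$, followed by $\pi_P$, is a point of $(\mathbf G^k/\!/\mathbf G)(\overline{\mathbb F}_p)$. Let $z$ be a preimage of it. Then (b) holds by construction, and (a) follows from Lemma 5.1(2). ∎

**Proposition 5.3.** *Let $\mathcal P\subseteq\mathbb F_p[\mathbf T^2]$ be finite. There is $k$ such that all but finitely many places $P$ have the following property. Whenever $\Psi_k(u,d)$ holds and $\pi_P(d)\neq(1,1)$, there is $\sigma\in\Sigma$ such that the same members of $\mathcal P$ vanish at $\pi_P(d)$ and at $\sigma\pi_P(u)$.*

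*Proof.* Otherwise there are distinct good places $P_k$ and pairs $u_k,d_k\in A^2$ such that $\Psi_k(u_k,d_k)$ holds, $\pi_{P_k}(d_k)\ne(1,1)$, and no $\sigma$ works. Take nonprincipal ultraproducts. We obtain an uncountable algebraically closed field $\Omega$, an ultrapower $\Gamma^*$, a homomorphism $\pi:\Gamma^*\to\mathbf G(\Omega)$, and pairs $u,d$ with $\pi(d)\neq(1,1)$. By Łoś's theorem, it suffices to find $\sigma\in\Sigma$ such that $\pi(d)$ and $\sigma\pi(u)$ satisfy the same equations over $\mathbb F_p$.

*Step 1: a countable simple subgroup.* The ultraproduct $E\subseteq\Omega$ of the fields $\mathbb F_{q_{P_k}}$ is infinite. The maps $F_{P_k}$ give a quasi-split $E$-group $\mathbf G_1$ and an $\Omega$-isomorphism $\iota:\mathbf G_1\to\mathbf G$. By the Bruhat decomposition, elements of $S_P$ are products of boundedly many elements of two opposite maximal unipotent subgroups. Hence the ultraproduct of the $S_{P_k}$ is $\iota(\mathbf G_1(E)^+)$. It lies in $\pi(\Gamma^*)$ and contains both coordinates of $\pi(u)$.

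Choose a countably infinite field of definition $E_0\subseteq E$ for $\mathbf G_1$, over which it is isotropic, such that $H=\iota(\mathbf G_1(E_0)^+)$ contains both coordinates of $\pi(u)$. Choose $x_3,x_4,\dots\in\Gamma^*$ whose images enumerate $H$. Then $w\mapsto\pi(w(u,x))$ maps the free group of words onto $H$. Let $N$ be its kernel.

*Step 2: a homomorphism from $H$.* Consider the following conditions on a sequence $z_1,z_2,\dots$ in $\mathbf G(\Omega)$:

- $w(z)$ is unipotent for every $w\in N$;
- $(z_1,z_2)$ and $\pi(d)$ have the same image in $\mathbf G^2/\!/\mathbf G$.

They form a countable system of equations, which is finitely satisfiable by Lemma 5.2(2). So it has a solution $z$ in $\Omega$.

Let $Z$ be the Zariski closure of $\langle z_1,z_2,\dots\rangle$, and let $U$ be the closure of $\{w(z):w\in N\}$. Then $U$ is a normal subgroup of $Z$ consisting of unipotent elements. We obtain a homomorphism $\alpha:H\to Z/U$ with dense image. If $\alpha$ were trivial, then $z_1,z_2$ would be unipotent, forcing $\pi(d)=(1,1)$. So $\alpha$ is nontrivial.

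Since $H$ is infinite and simple, $Z/U$ is connected and not solvable. It therefore has a simple adjoint quotient, and by Fact 4.2 this quotient has dimension $\dim\mathbf G$. Hence $Z=\mathbf G$ and $U=1$.

*Step 3: rigidity.* Apply Fact 4.2 to $\alpha\circ\iota$, obtaining $\tau:E_0\to\Omega$ and an isogeny $\beta$. Extend $\tau$ to a countable algebraically closed subfield of $\Omega$ over which $\iota$ is defined. On $H$ we then have $\alpha=\beta\circ({}^\tau\iota)^{-1}\circ\tau$.

The map $\beta\circ({}^\tau\iota)^{-1}$ is an isogeny of $\mathbf G$. Absorbing a power of Frobenius into $\tau$, we may write $\alpha=\mathrm{Int}(g)\circ\delta\circ\tau$ with $\delta\in\Delta$. Thus $(z_1,z_2)$ is conjugate to $\delta\tau\pi(u)\in\mathbf T^2$. Fact 4.3(2) gives $\sigma\in\Sigma$ with
$$\pi(d)=\sigma\tau\pi(u)=\tau(\sigma\pi(u)).$$
Since $\tau$ is a field embedding, this $\sigma$ is as required. ∎

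## 6. Shared values

We first need a lemma of linear algebra.

**Lemma 6.1.** *For all $m,h\geq1$ there is $B$ with the following property. Let $\varphi_i,\psi_i$, for $1\le i\le h$, be linear maps from $\mathbb Z^m$ to a real vector space, with every $\varphi_i\ne0$. Suppose every $\chi\in\{1,\dots,B\}^m$ satisfies $\varphi_i(\chi)\in p^{\mathbb Z}\psi_i(\chi)$ for some $i$. Then $\varphi_i=p^a\psi_i$ for some $i$ and some $a\in\mathbb Z$.*

*Proof.* Fix a norm. For a nonzero linear map $\varphi$, put $|\varphi|=\max_j\|\varphi(e_j)\|$. On a line parallel to a vector $e_j$ attaining this maximum, at most $20mh+1$ lattice points satisfy $\|\varphi(\chi)\|\le10mh|\varphi|$.

Take $B-h>2h(20mh+1)$. Then some $\chi_0\in\{1,\dots,B-h\}^m$ satisfies $\|\varphi(\chi_0)\|>10mh|\varphi|$ for all nonzero $\varphi$ among our $2h$ maps. On the cube $\chi_0+\{0,\dots,h\}^m$, each of these norms stays between $0.9$ and $1.1$ times its value at $\chi_0$.

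As $(1.1/0.9)^2<p$, for each $i$ at most one exponent $a_i$ occurs on the cube, and none occurs if $\psi_i=0$. So the cube is covered by the kernels of at most $h$ maps $\varphi_i-p^{a_i}\psi_i$. A nonzero linear map vanishes on at most a fraction $1/(h+1)$ of the cube. Hence one of these maps is zero. ∎

Let $X(\mathbf T)$ be the character group, and put $\mathcal V=\operatorname{Hom}(X(\mathbf T),\Lambda\otimes\mathbb Q)$. The group $A$ embeds in the finite-dimensional $\mathbb Q$-space $\mathcal V$, and the elements of $\Sigma$ act invertibly on $\mathcal V$. The next proof is modelled on Nevanlinna's theorem that meromorphic functions sharing five values coincide.

**Proposition 6.2.** *There is a definable relation $\Theta\subseteq A^2\times A^2$ such that:*

1. *$\Theta(u,u^q)$ holds for every $u$ and every power $q$ of $p$;*
2. *if $\Theta(u,d)$ holds and $d$ is nontrivial, then $d=p^a\sigma u$ in $\mathcal V^2$ for some $a\in\mathbb Z$ and $\sigma\in\Sigma$.*

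*Proof.* We make the following choices, in order.

- Choose $Q=p^f$ with $Q-6>|\Sigma|\,f\,(\sqrt Q+1)$.
- Identify $X(\mathbf T^2)$ with $\mathbb Z^m$, and let $B$ be given by Lemma 6.1 for $h=|\Sigma|^2+1$.
- Let $\mathcal P$ consist of the functions $\mu\circ\chi\circ\sigma$, where $\sigma\in\Sigma$, $\chi\in\{1,\dots,B\}^m$, and $\mu$ is the minimal polynomial over $\mathbb F_p$ of an element of $\mathbb F_Q^\times$.
- Let $k$ be given by Proposition 5.3. Let $b$ be the number of *exceptional* points of $\mathcal C$, meaning those that are not places with the property stated there.
- Choose $\ell\geq\max(b,2g,1)$ prime to $p$, where $g$ is the genus of $\mathcal C$.

Define $\Theta(u,d)$ to be $\Psi_k(u^\ell,d^\ell)$. Then (1) follows from Lemma 5.2(1).

Suppose $\Theta(u,d)$ holds. Fix $\chi\in\{1,\dots,B\}^m$ with $\chi(d)$ nontorsion, and consider two families of functions on $\mathcal C$:
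$$\bigl(\chi(\sigma u^\ell)\bigr)_{\sigma\in\Sigma}\qquad\text{and}\qquad\bigl(\chi(\sigma d^\ell)\bigr)_{\sigma\in\Sigma}.$$
Replace each nonconstant function by its separable $p$-power root. This changes values only by conjugation over $\mathbb F_p$. Let $x$ be a function of largest degree $D$ in the two families.

By Lemma 4.4, $\chi(d)$ is nonconstant. Since $p\nmid\ell$, it follows that $D\ge\ell$. Also, at most $D$ places satisfy $\pi_P(d^\ell)=(1,1)$, since $\chi(d^\ell)$ takes the value $1$ at each of them.

By Riemann–Hurwitz, $x$ takes a value in $\mathbb F_Q^\times$ at no fewer than $(Q-1)D-2D-2g$ points. Discard the exceptional points and those where $\pi_P(d^\ell)=(1,1)$. At least $(Q-6)D$ points remain.

At each remaining point $P$, Proposition 5.3 applies. As $\Sigma$ is a group modulo Frobenius, it gives a function $y$ in the family not containing $x$ whose value $y(P)$ is conjugate to $x(P)$ over $\mathbb F_p$. Thus $y(P)=x(P)^{p^j}$ for some $j$ modulo $f$. One pair $(y,j)$ serves for at least
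$$\frac{(Q-6)D}{|\Sigma|f}>(\sqrt Q+1)D$$
points. Choose the representative $j$ with $|j|\le f/2$. These points are zeros of $y-x^{p^j}$ if $j\ge0$, and of $y^{p^{-j}}-x$ if $j<0$. That function has at most $(\sqrt Q+1)D$ poles, counted with multiplicity, so it is identically zero.

By Lemma 4.4, the resulting multiplicative relation holds in $\Lambda\otimes\mathbb Q$. In additive notation, we have shown that every $\chi\in\{1,\dots,B\}^m$ satisfies
$$\chi(d)=0\qquad\text{or}\qquad\chi(\sigma'd)\in p^{\mathbb Z}\chi(\sigma u)\ \text{ for some }\sigma,\sigma'\in\Sigma.$$
If $d$ is nontrivial, all the maps $\chi\mapsto\chi(\sigma'd)$ are nonzero. Apply Lemma 6.1, treating the first alternative as a pair with $\psi=0$. It gives $\sigma'd=p^a\sigma u$ for some $\sigma,\sigma',a$. Since $\sigma'^{-1}\sigma\in p^{\mathbb Z}\Sigma$, this proves (2). ∎

## 7. Main proof

A structure that interprets the ring $\mathbb Z$ is unstable and interprets the field $\mathbb Q$. So for Theorem 1 it suffices to show that (4) implies (1) and (2), and that $\Gamma_{\rm Zar}$ interprets $\mathbb Z$ when (4) fails. We may assume that $\Gamma$ is infinite.

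### 7.1 Abelian case

Suppose $\Gamma$ is virtually diagonalizable. By Section 3 we may assume that $\Gamma\cong\mathbb Z^r$ is diagonal. In characteristic zero, Fact 3.2(1) shows that $\Gamma_{\rm Zar}$ is definable in $(\mathbb Z,+)$, which is stable and automatic. In characteristic $p$, it is stable and automatic by Fact 3.2(2). In both cases it interprets no infinite field, by Fact 3.3.

### 7.2 Solvable case

**Lemma 7.1.** *Let $Y\subseteq K$ be a nonzero parametrized additive subgroup contained in a finitely generated field. If the ring $O=\{a\in K:aY\subseteq Y\}$ is infinite, then $\Gamma_{\rm Zar}$ interprets $\mathbb Z$.*

*Proof.* Fix $0\ne y\in Y$. Then $O$ is a subset of $y^{-1}Y$ defined by quantifying over $Y$. So $O$ and its fraction field are parametrized. The fraction field is an infinite subfield of a finitely generated field, and is therefore finitely generated. Apply Fact 3.1(2). ∎

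*Proof of Theorem 3(1).* Let $g\in\Gamma$ be nonsemisimple, and let $\mathbf H$ be the Zariski closure of $\langle g\rangle$. On the abelian group $\Gamma\cap\mathbf H$, the logarithm of the unipotent part is a nontrivial homomorphism to an additive group of matrices. It is definable in $K$, and its values have entries in the field generated by the entries of $\Gamma$. A suitable matrix entry gives a group $Y$ as in Lemma 7.1, and $\mathbb Z\subseteq O$. ∎

**Proposition 7.2.** *In any characteristic, if $\Gamma$ is finitely generated and virtually solvable, but not virtually diagonalizable, then $\Gamma_{\rm Zar}$ interprets $\mathbb Z$.*

*Proof.* We may assume that the Zariski closure $\mathbf H$ of $\Gamma$ is connected, and hence upper triangular.

Suppose the characteristic is zero. If every element of $\Gamma$ were semisimple, then all commutators, being unipotent, would be trivial, and $\Gamma$ would be diagonalizable. So Theorem 3(1) applies.

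Suppose the characteristic is $p$. For $i\ge1$ put
$$\Gamma_i=\{g\in\Gamma:(g-1)_{ab}=0\text{ whenever }b-a<i\}.$$
When $b-a=i$, the entries $g_{ab}$ with $g\in\Gamma_i$ form a parametrized additive group $Y_{ab}$. Conjugation by $h\in\Gamma$ multiplies these entries by $h_{aa}/h_{bb}$. A nontrivial character of $\mathbf H$ has infinite image on $\Gamma$. So Lemma 7.1 applies unless $h_{aa}/h_{bb}$ is trivial whenever $Y_{ab}\ne0$.

In that remaining case, $[\Gamma,\Gamma_i]\le\Gamma_{i+1}$ and $[\Gamma,\Gamma]\le\Gamma_1$, so $\Gamma$ is nilpotent. Its periodic subgroup $\Gamma_1$ is then finite. Hence $[\mathbf H,\mathbf H]$ is finite and connected, and $\Gamma$ is abelian. The $p^n$-th powers form a diagonalizable subgroup of finite index, contrary to the hypothesis. ∎

### 7.3 Characteristic zero

**Proposition 7.3.** *In characteristic zero, if $\Gamma$ is finitely generated, has algebraic traces and is not virtually solvable, then $\Gamma_{\rm Zar}$ interprets $\mathbb Z$.*

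*Proof.* The set $X$ of traces consists of algebraic elements of a finitely generated field, so it lies in a number field $L$. We verify the hypothesis of Proposition 2.1.

The normal subgroup
$$N=\{y\in\Gamma:\operatorname{tr}(yx)=\operatorname{tr}(x)\text{ for all }x\in\Gamma\}$$
consists of unipotent elements, so it is nilpotent. By the Tits alternative [Ti2], $\Gamma$ contains a free subgroup of rank two, and this subgroup meets $N$ trivially.

Let $a_1,\dots,a_{n^2}\in\Gamma$ span the linear span of $\Gamma$. The tuple $(\operatorname{tr}(ga_j))_j$ determines $g$ modulo $N$. Hence the $2^t$ positive words $g$ of length $t$ in the free generators give at least $2^{t/n^2}$ distinct traces $\operatorname{tr}(ga_j)$.

Now specialize the entries of $\Gamma$ to a number field, by a homomorphism of $L$-algebras. This preserves traces. It shows that the denominators and conjugates of the traces above grow at most exponentially in $t$, as required. By Proposition 2.1 the field $L$ is parametrized, and Fact 3.1(2) applies. ∎

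*Proof of Theorem 3(2).* We may assume that $\Gamma$ is Zariski dense in $\mathrm{PGL}_2(K)$. Choose a finitely generated ring $R\ni1/6$ such that the preimage of $\Gamma$ in $\mathrm{SL}_2(K)$ lies in $\mathrm{SL}_2(R)$. We use the same letters for elements and their lifts.

If $x,y$ generate a nonabelian free group, then they have no common eigenvector, so $j=xy-yx$ is invertible. Since $j$, $jx$ and $jy$ have trace zero, conjugation by $j$ inverts $x$ and $y$. This involution is classical; see [Jø]. The uniformly definable subgroup
$$H(x,y)=\{g\in\Gamma:jgj^{-1}\in\Gamma\}$$
therefore contains $\langle x,y\rangle$.

We claim that every free subgroup $\Gamma'\le\Gamma$ of rank two contains noncommuting $x,y$ with $\Gamma'\not\le H(x,y)$. By Fact 4.1, there is $\pi:R\to\overline{\mathbb F}_\ell$, with $\ell\geq5$, such that $\pi(\Gamma')$ contains a conjugate of $\mathrm{PSL}_2(\mathbb F_\ell)$. Choose $x,y,g\in\Gamma'$ whose lifts reduce, in a suitable basis, to
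$$\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Then $\pi(j)=\frac32E_{12}$, so $\pi(\det j)=0$ and $\pi(jgj)\neq0$. Since $jgj=-(\det j)\,jgj^{-1}$, the matrix $jgj^{-1}$ cannot have entries in $R$. So $g\notin H(x,y)$, which proves the claim.

Start from any free subgroup of rank two and apply the claim repeatedly, each time inside the preceding $\langle x,y\rangle$. The intersections $H(x_1,y_1)\cap\dots\cap H(x_i,y_i)$ decrease strictly. This violates the chain condition for stable groups [BS]. ∎

### 7.4 General case in positive characteristic

**Proposition 7.4.** *In characteristic $p$, if $\Gamma$ is finitely generated and not virtually solvable, then $\Gamma_{\rm Zar}$ interprets $\mathbb Z$.*

*Proof.* Intersect $\Gamma$ with the identity component of its Zariski closure, and pass to a simple adjoint quotient $\mathbf G$. The resulting group is infinite, finitely generated and linear, so it has an element of infinite order. Some $p$-power of that element is semisimple, and after conjugation lies in $\mathbf T$. We are now in the setting of Sections 4–6.

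Write $A$ additively and choose a member $\gamma$ of a basis of $A$. We interpret $(\mathbb N,+,\mid)$ on the set
$$\mathcal N=\{p^a\gamma:a\in\mathbb N\}.$$

*The set $\mathcal N$ is definable.* Let $A'\subseteq\mathcal V$ be the $\mathbb Z[1/p]$-span of the groups $\sigma A$, for $\sigma\in\Sigma$. Choose a basis of $A'$ in which all the vectors $\sigma\gamma$ have integer coordinates, and let $C$ bound their absolute values. Choose $j$ with $p^j-1>2Cp^{j/2}$. We claim that $d\in A$ lies in $\mathcal N$ if and only if
$$d\ne0,\qquad\Theta\bigl((\gamma,\gamma),(d,d)\bigr),\qquad d\in\{\gamma,p\gamma,\dots,p^{j-1}\gamma\}+(p^j-1)A.$$

Elements of $\mathcal N$ satisfy these conditions. Conversely, the first two give $d=p^a\sigma\gamma$, by Proposition 6.2. The third then gives $\sigma\gamma\equiv p^e\gamma$ modulo $(p^j-1)A'$, for some $e$ with $|e|\le j/2$. The vector $p^{\max(0,-e)}(\sigma\gamma-p^e\gamma)$ has integer coordinates divisible by $p^j-1$ and of absolute value at most $2Cp^{j/2}$. It is therefore zero. Thus $d\in p^{\mathbb Z}\gamma\cap A=\mathcal N$.

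*Addition is definable.* By Proposition 6.2,
$$a+b=c\iff\Theta\bigl((\gamma,p^b\gamma),(p^a\gamma,p^c\gamma)\bigr).$$

*Divisibility is definable.* We claim that, for $a\ge1$,
$$a\mid b\iff\exists u\in A\ \ \Theta\bigl((\gamma,u),(p^a\gamma,\ u+p^b\gamma-\gamma)\bigr).$$
If $a\mid b$, take $u=\frac{p^b-1}{p^a-1}\gamma$.

Conversely, Proposition 6.2 gives a linear map $L\in p^{\mathbb Z}\Sigma$ with
$$L\gamma=p^a\gamma\qquad\text{and}\qquad(L-1)u=(p^b-1)\gamma.$$
Some power of $L$ is scalar, so all its eigenvalues have absolute value $p^a>1$. Hence $L-1$ is invertible on $\mathcal V$, and $u=\frac{p^b-1}{p^a-1}\gamma$. Since $u\in A$ and $\gamma$ belongs to a basis of $A$, the number $p^a-1$ divides $p^b-1$. So $a\mid b$.

Thus $\Gamma_{\rm Zar}$ interprets $(\mathbb N,+,\mid)$, and Fact 3.1(1) completes the proof. ∎

Section 7.1 and Propositions 7.2–7.4 prove Theorem 1. The first assertion of Corollary 2 is immediate. For the second, let $\Gamma\le\mathrm{GL}_n(K_0)$. Polynomial equations over $\overline{K_0}$, evaluated on $K_0$-points, are equivalent to systems of equations over $K_0$. So $\Gamma_{\rm Zar}$ is definable in $(K_0,\Gamma)$, and no stable, simple or NIP theory interprets the ring $\mathbb Z$.
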